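\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\code}[1]{\langle #1\rangle}

\title[A Short Proof for 2-Independent Sets]{Maximizing 2-Independent Sets in 3-Uniform Hypergraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keough and Radcliffe determined the largest number of $2$-independent sets in a $3$-uniform hypergraph with $n$ vertices and $t$ edges. Equivalently, they found the largest number of independent sets in an $n$-vertex graph with at least $t$ triangles. Apart from five persistent and sixteen transient exceptions, a lex or lexish graph is extremal. Their proof combines many local moves with a computer search for $n\le 31$.

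We give a short proof that treats all $n$ together and needs no computer. Nearly all the work is done by one move, which fills a row of missing edges and then deletes about half as many edges from the end of the lex order. The exceptions, including the transient ones, are read off from the cases in which this move fails.
\end{abstract}

\maketitle

\section{Introduction}

A familiar type of extremal problem asks which graph in a given class has the most independent sets. For regular graphs the sharp bound is due to Kahn \cite{Kahn} and Zhao \cite{Zhao}. When the numbers of vertices and edges are prescribed, the Kruskal--Katona theorem shows that the lex graph is extremal; see \cite{IndLex}.

Hypergraphs admit several notions of independence.

\begin{defi}
A set of vertices of a hypergraph $\cH$ is \emph{$s$-independent} if it has fewer than $s$ vertices in every edge. The number of such sets is denoted $i_s(\cH)$.
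\end{defi}

Cutler and Radcliffe \cite{HypInd} gave an asymptotic bound for $i_s$ on $r$-uniform hypergraphs, or \emph{$r$-graphs}, of given order and size. For $s=1$ and $s=r$ the exact answer is given by the colex and lex orders. The first remaining case is $r=3$, $s=2$, and Keough and Radcliffe \cite{KR} solved it exactly. Our purpose is to give a simpler proof of their theorem.

\subsection{Our problem}

Write $i(G)$ for the number of independent sets of a graph $G$, and $k_3(G)$ for its number of triangles. Call $G$ a \emph{maximizer} if $i(G)$ is as large as possible among $n$-vertex graphs with at least $t$ triangles. The \emph{shadow} $\partial_2\cH$ of a $3$-graph $\cH$ is the graph whose edges are the pairs covered by edges of $\cH$. As observed in \cite{KR}, the hypergraph problem reduces to finding a maximizer.

\begin{lem}\label{lem:equiv}
Let $G$ be a maximizer and let $\cH$ consist of any $t$ triangles of $G$. Then $\partial_2\cH=G$, and $\cH$ has the most $2$-independent sets among $3$-graphs with $n$ vertices and $t$ edges.
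\end{lem}

\begin{proof}
If $\cH'$ is any such $3$-graph then $\partial_2\cH'$ has at least $t$ triangles, so $i_2(\cH')=i(\partial_2\cH')\le i(G)$. Also $\partial_2\cH$ is a spanning subgraph of $G$. Deleting an edge strictly increases $i$, so $\partial_2\cH=G$ and $i_2(\cH)=i(G)$.
\end{proof}

Here is the result in outline. The precise version is Theorem~\ref{thm:main}.

\begin{mainthm}[Keough--Radcliffe]
Apart from five persistent exceptions and sixteen transient ones, a maximizer is obtained by taking the smallest lex graph or the smallest lexish graph with at least $t$ triangles, and discarding edges that lie in no triangle. The transient exceptions have $n\le16$.

With the same exceptions, a $(2,3,1)$-lex or $(2,3,1)$-lexish $3$-graph maximizes $i_2$ among $3$-graphs with $n$ vertices and $t$ edges.
\end{mainthm}

We keep the framework of \cite{KR}: shift, express both counts as weighted sums, and apply local moves with ties broken lexicographically. The idea of trading the last edges for a row also comes from there, as does that of adding isolated vertices to a non-optimal graph. In \cite{KR} the move is selected according to the corners of the graph and the height of its last column. This takes twenty lemmas and leaves $n\le 31$ to a computer.

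The new point is that the row can be chosen so that these distinctions disappear. If the row has length $p$, filling it always pays for deleting the last $\lfloor(p-1)/2\rfloor$ edges. The gains from these deletions come in geometric progressions, so they nearly always outweigh the loss. Four lemmas then suffice, and the finite checks they need are printed in Tables~\ref{table:moves} and~\ref{table:beaten}. No outside result is used.

Sections~\ref{sec:lex}--\ref{sec:count} contain the preliminaries and the formal statement. The main move is in Section~\ref{sec:moves}. Sections~\ref{sec:narrow} and~\ref{sec:ext} sort the graphs that survive it, and Section~\ref{sec:proof} completes the proof.

\subsection{Conventions}

Throughout, $n\ge3$ and $0\le t\le\binom n3$, and the vertex set is $[n]=\{0,1,\dots,n-1\}$. We write $E_r$ for the edgeless graph on $r$ vertices and $K_r^-$ for $K_r$ with one edge removed. The symbols $\vee$ and $\cup$ denote the join and the disjoint union of graphs.

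\section{Orderings and Lexish Graphs}\label{sec:lex}

The \emph{lex order} compares pairs $y<z$ first by $y$ and then by $z$. The \emph{$(2,3,1)$-lex order} compares triples $x<y<z$ by $y$, then by $z$, and then by $x$.

\begin{defi}
The \emph{lex graph} $\cL(n,e)$ consists of the first $e$ pairs in lex order. If its last edge is $\{q,z\}$ with $2\le q<z<n-1$, then the graph obtained by deleting $\{q-1,n-1\}$ is called \emph{lexish}. To \emph{trim} a graph is to delete the edges that lie in no triangle. A \emph{standard} graph is a trimmed lex or lexish graph.
\end{defi}

In a lex or lexish graph, a triple $x<y<z$ is a triangle exactly when $yz$ is an edge. List the triangles in $(2,3,1)$-lex order and keep the first $t$. From a lex graph we get an initial segment of that order, the \emph{$(2,3,1)$-lex} $3$-graph. From a lexish graph we get an initial segment in which the triples ending in $q-1,n-1$ are skipped, a \emph{$(2,3,1)$-lexish} $3$-graph. In both cases the link of $0$ is a lex initial segment with at most one pair left out, so these $3$-graphs are \emph{$(2,3,1)$-lex style} in the terminology of \cite{KR}.

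\section{Shifted Graphs}\label{sec:shifted}

A graph on $[n]$ is \emph{shifted} if, for all $x<y$, every neighbor of $y$ other than $x$ is a neighbor of $x$. The next lemma uses the usual shifting operation \cite{Frankl}, known for graphs as the Kelmans transformation \cite{Kelmans}. It was applied to cliques and independent sets simultaneously by Huang, Linial, Naves, Peled and Sudakov \cite{HLNPS}.

\begin{lem}\label{lem:shift}
Some maximizer is shifted.
\end{lem}

\begin{proof}
Choose a maximizer $G$ for which $\sum_{uv\in E(G)}(u+v)$ is least. Given $x<y$, let $A$ and $B$ be the neighborhoods of $x$ and $y$ outside $\{x,y\}$. Form $G'$ by replacing them with $A\cup B$ and $A\cap B$ respectively. For each clique $S$ of $G-x-y$,
\[
\mathbf 1_{S\subseteq A}+\mathbf 1_{S\subseteq B}\le \mathbf 1_{S\subseteq A\cup B}+\mathbf 1_{S\subseteq A\cap B},
\]
and $S\cup\{x,y\}$ is a clique of $G'$ exactly when it is a clique of $G$. So $G'$ has at least as many cliques of every size as $G$. The complement undergoes the same operation with $x$ and $y$ exchanged, so also $i(G')\ge i(G)$. Thus $G'$ is a maximizer, and the choice of $G$ forces $B\subseteq A$.
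\end{proof}

\section{Formal Statement of Main Result}\label{sec:results}

\begin{thm}\label{thm:main}
For all $n$ and $t$, one of the following is a maximizer:
\begin{enumerate}[\upshape(a)]
\item the lex graph with the fewest edges among those with at least $t$ triangles, trimmed;
\item the lexish graph with the fewest edges among those with at least $t$ triangles, trimmed;
\item one of the five persistent exceptions in the upper part of Table~\ref{table:exceptions};
\item one of the sixteen transient exceptions in the lower part of Table~\ref{table:exceptions}.
\end{enumerate}
Correspondingly, among $3$-graphs with $n$ vertices and $t$ edges, $i_2$ is maximized by the $(2,3,1)$-lex $3$-graph, by a $(2,3,1)$-lexish $3$-graph, or by a $3$-graph whose shadow is one of these exceptions.
\end{thm}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|l|c|c|c|}
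\hline
$n$ & $G$ & $k_3(G)$ & $i(G)$ & runner-up\\
\hline
 & $K_4\cup E_{n-4}$ & $4$ & $10\cdot2^{n-5}$ & $9\cdot 2^{n-5}$\\
 & $(K_3\vee E_{n-6})\cup E_3$ & $3n-17$ & $2^{n-3}+24$ & $2^{n-3}+20$\\
 & $(K_3\vee E_{n-5})\cup E_2$ & $3n-14$ & $2^{n-3}+12$ & $2^{n-3}+10$\\
 & $(K_4\vee E_{n-5})\cup E_1$ & $6n-26$ & $2^{n-4}+8$ & $2^{n-4}+7$\\
 & $(K_5\vee E_{n-6})\cup E_1$ & $10n-50$ & $2^{n-5}+10$ & $2^{n-5}+8$\\
\hline
$7$ & $K_5\cup E_2$ & $10$ & $24$ & $22$\\
$8$ & $K_5\cup E_3$,\ \ $K_6\cup E_2$,\ \ $K_7\cup E_1$ & $10,\ 20,\ 35$ & $48,\ 28,\ 16$ & $44,\ 24,\ 14$\\
$9$ & $K_5\cup E_4$,\ \ $K_6\cup E_3$,\ \ $K_7\cup E_2$ & $10,\ 20,\ 35$ & $96,\ 56,\ 32$ & $88,\ 52,\ 29$\\
$9$ & $K_8\cup E_1$,\ \ $K_9-K_{1,6}$ & $56,\ 57$ & $18,\ 16$ & $16,\ 15$\\
$10$ & $K_9\cup E_1$ & $84$ & $20$ & $18$\\
$11$ & $K_{10}\cup E_1$,\ \ $K_{11}-K_{1,8}$ & $120,\ 121$ & $22,\ 20$ & $20,\ 19$\\
$12$ & $K_{11}^-\cup E_1$ & $156$ & $26$ & $25$\\
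$14$ & $K_{13}\cup E_1$,\ \ $K_{13}^-\cup E_1$ & $286,\ 275$ & $28,\ 30$ & $27,\ 29$\\
$16$ & $K_{15}\cup E_1$ & $455$ & $32$ & $31$\\
\hline
\end{tabular}
\medskip
\caption{The exceptions. The last column gives the largest value of $i$ among the other candidates in Theorem~\ref{thm:main} having at least $k_3(G)$ triangles. In the upper part this column assumes $n\ge17$.}
\label{table:exceptions}
\end{table}

\begin{rmk}
Our statement corrects three small points in the arXiv version of \cite{KR}.
\begin{itemize}
\item Trimming is automatic for shadows, but it has to be mentioned in the graph formulation. For $t=1$ the maximizer is $K_3\cup E_{n-3}$.
\item Our persistent exceptions are those given by the five downsets $\mathcal C_n$ in Section~7 of that paper, which are the ones its proof uses. The graphs displayed in its formal statement have only $n-1$ vertices.
\item Its table has $K_{11}-K_{1,9}$ for $n=11$ and $K_{11}$ for $n=12$, where we have $K_{11}-K_{1,8}$ and $K_{11}^-$. The graph $K_{11}-K_{1,9}$ has a pendant edge, so it is not a shadow. The graph $K_{11}\cup E_1$ has $(k_3,i)=(165,24)$, while the lex graph $K_8\vee E_4$ has $(168,24)$. The other fourteen entries agree.
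\end{itemize}
\end{rmk}

\section{Counting Independent Sets in Shifted Graphs}\label{sec:count}

Let $G$ be shifted, and let $a_k$ be the number of non-neighbors of $k$ that are greater than $k$. The later neighbors of $k$ are then $k+1,\dots,n-1-a_k$. We call $(a_0,\dots,a_{n-1})$ the \emph{code} of $G$, and $n-1-k$ the \emph{ceiling} of $a_k$. A graph is shifted exactly when its edge set is closed under decreasing an endpoint while keeping the endpoints distinct. Hence an integer sequence is a code exactly when
\begin{equation}\label{eq:code}
0\le a_k\le n-1-k\ \text{ for all $k$},\quad\text{and}\quad a_{k-1}\le a_k\ \text{ whenever $k\ge1$ and $a_k<n-1-k$}.
\end{equation}

\begin{lem}\label{lem:count}
If $G$ is shifted then
\[
i(G)=1+\sum_k 2^{a_k}\qquad\text{and}\qquad k_3(G)=\sum_k k(n-1-k-a_k).
\]
\end{lem}

\begin{proof}
The later non-neighbors of $k$ form an independent set, so there are $2^{a_k}$ independent sets with least element $k$. A triple $x<k<z$ is a triangle exactly when $kz$ is an edge, so there are $k(n-1-k-a_k)$ triangles with middle vertex $k$.
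\end{proof}

Thus \emph{raising $a_k$ by one costs $k$ triangles and gains $2^{a_k}$ independent sets}, and lowering it again undoes this.

If $G$ has an edge, let $a_q$ be the last entry below its ceiling, and write $G=\code{a_0,\dots,a_q}$. Then $a_0\le\dots\le a_q<n-1-q$, and Lemma~\ref{lem:count} becomes
\begin{equation}\label{eq:count}
i(G)=2^{n-1-q}+\sum_{k\le q}2^{a_k},\qquad
k_3(G)=\binom{q+1}3+\binom{q+1}2(n-1-q)-\sum_{k\le q}ka_k .
\end{equation}
The nonempty lex graphs are $\code{0,\dots,0,d}$. The lexish graphs are $\code{0,\dots,0,1,d}$ with $q\ge2$ and $d\ge1$. Among those with a triangle, trimming changes only $\code{0,d}$ and $\code{0,1,d}$, which become $\code{d,d}$ and $\code{1,1,d}$.

\section{Local Moves}\label{sec:moves}

Fix $n$ and $t\ge1$. Let $G=\code{a_0,\dots,a_q}$ be the shifted maximizer whose code is lexicographically least. A \emph{move} replaces the code by a lexicographically smaller code without decreasing $k_3$ or $i$. By its choice, $G$ admits no move.

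Since $G$ has a triangle, $q\ge1$. Raising $a_0$ costs nothing, so $a_0=a_1$. If $q=1$ or $a_{q-1}=0$ then $G$ is standard. Through Section~\ref{sec:ext} we therefore assume that $q\ge2$ and $b:=a_{q-1}\ge1$.

Let $s$ be the first index with $a_s=b$, and put $p=q-s$. So
\[
G=\code{a_0,\dots,a_{s-1},\underbrace{b,\dots,b}_{p},a_q}.
\]
Because $a_0=a_1$ we have $s\ne1$, that is, $q\ne p+1$. We also set
\[
c=a_q-b+1,\qquad m=n-q-b,
\]
so that $1\le c<m$, and $a_q$ lies $m-c$ below its ceiling.

\subsection{Rows of length one}

\begin{lem}\label{lem:one}
If $p=1$ then $G$ is standard.
\end{lem}

\begin{proof}
If $b=1$ then $G=\code{0,\dots,0,1,a_q}$, so suppose that $b\ge2$. Note that $q-1=s\ge2$. Lower $a_{q-1}$ by one. Then lower the first positive entry by one, and if that entry is $a_0$, lower $a_1$ as well. We have recovered at least $(q-1)+1=q$ triangles and lost at most $2^{b-1}+2\cdot2^{b-2}=2^b$ independent sets. Raising $a_q$ by one now costs $q$ triangles and gains $2^{a_q}\ge2^b$ independent sets. This is a move, a contradiction.
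\end{proof}

\subsection{The row move}

\begin{lem}\label{lem:row}
If $p\ge2$ then either $s=0$ and $q=2$, or else $c=1$ and one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $s=0$ and $q\in\{3,4\}$;
\item $s=0$, $m=2$ and $q\in\{5,6,7,8,11,13\}$;
\item $s=0$, $m=3$ and $q\in\{8,10\}$;
\item $s=2$, $m=2$ and $q\in\{6,8\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Lower each of $a_s,\dots,a_{q-1}$ by one. This adds a row of $p$ edges at the vertex $n-b$. Measuring independent sets in units of $2^{b-1}$, we lose $p$ units. The number of triangles recovered is
\[
P=pq-\binom{p+1}2=\frac{q(p-1)}2+\frac{s(p+1)}2\ \ge\ \frac{q(p-1)}2 .
\]
For $1\le h\le p$, the entry $a_{q-h}$ now lies $m+h$ below its ceiling. We obtain a move if we can gain $p$ units, at a cost of at most $P$, by raising entries with index greater than $s$.

If $p=2$ and $q\ge3$, raising $a_q$ by one does this, since $q\le2q-3=P$ and $2^c\ge2$. So $p=2$ forces $q=2$ and $s=0$.

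Now let $p\ge3$ and $j=\lfloor(p-1)/2\rfloor$, so that $p\in\{2j+1,2j+2\}$. Delete the last $j$ edges in lex order. In other words, $j$ times in succession, raise the last entry that is below its ceiling. This preserves \eqref{eq:code}, affects only indices greater than $s$, and costs at most $jq\le P$. The successive gains are the first $j$ terms of the sequence
\begin{equation}\label{eq:gains}
2^c,\dots,2^{m-1};\quad 1,2,\dots,2^m;\quad 1,2,\dots,2^{m+1};\quad\dots
\end{equation}
Since $G$ admits no move, their sum is less than $p$.

\emph{None of these $j$ terms is as large as $8$.} To see this, subtract $2$ from each of them. Terms in the first group are then nonnegative, and each later group has partial sums $-1,-1,1,7,\dots$. As $m\ge2$, each completed group contributes at least $0$, and an unfinished last group contributes at least $-1$. A group that reached a term of size at least $8$ would contribute at least $6$, making the total gain at least $2j+5>p$.

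It follows that $c\le2$, and that the total gain is the $j$th number in one of the following lists. These are the partial sums of \eqref{eq:gains} before its first term of size at least $8$.
\[
\begin{array}{c|c|c|c|c|c}
(m,c)&(2,1)&(3,1)&(3,2)&(\ge4,1)&(\ge4,2)\\ \hline
\text{sums}&2,3,5,9,10,12,16&2,6,7,9,13&4,5,7,11&2,6&4
\end{array}
\]
Comparing the $j$th number with $2j+1$ and $2j+2$ leaves only the values of $(m,c)$ and $p$ shown in Table~\ref{table:moves}.

In these cases, instead of deleting the last $j$ edges, raise each $a_{q-h}$ by $x_h$, where $(x_0,x_1,\dots)$ is given in the table. Every vector there has at most $p$ entries and respects the ceilings. It also has $x_1\ge x_2\ge\cdots$, and either $x_0=m-c$ or $x_1\le1$. So \eqref{eq:code} holds. The gain and the cost are
\[
2^c(2^{x_0}-1)+\sum_{h\ge1}(2^{x_h}-1)\qquad\text{and}\qquad\sum_{h\ge0}x_h(q-h).
\]
The gain is at least $p$ in every row, so the cost must exceed $P$. The last column lists all $q\ge p$ with $q\ne p+1$ for which it does. These are exactly the cases (i)--(iv).
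\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|l|c|c|c|c|}
\hline
$(m,c)$ & $p$ & $(x_0,x_1,\dots)$ & gain & cost & $P$ & remaining $q$\\
\hline
$(2,1)$ & $3$ & $(1,1)$ & $3$ & $2q-1$ & $3q-6$ & $3$\\
 & $4$ & $(1,1,1)$ & $4$ & $3q-3$ & $4q-10$ & $4,\ 6$\\
 & $5$ & $(1,2)$ & $5$ & $3q-2$ & $5q-15$ & $5$\\
 & $6$ & $(1,2,1)$ & $6$ & $4q-4$ & $6q-21$ & $6,\ 8$\\
 & $7$ & $(1,3)$ & $9$ & $4q-3$ & $7q-28$ & $7$\\
 & $8$ & $(1,3)$ & $9$ & $4q-3$ & $8q-36$ & $8$\\
 & $10$ & $(1,3,1)$ & $10$ & $5q-5$ & $10q-55$ & none\\
 & $11$ & $(1,3,1,1)$ & $11$ & $6q-8$ & $11q-66$ & $11$\\
 & $12$ & $(1,3,2)$ & $12$ & $6q-7$ & $12q-78$ & none\\
 & $13$ & $(1,3,2,1)$ & $13$ & $7q-10$ & $13q-91$ & $13$\\
 & $14$ & $(1,3,3)$ & $16$ & $7q-9$ & $14q-105$ & none\\
\hline
$(\ge3,1)$ & $3$ & $(1,1)$ & $3$ & $2q-1$ & $3q-6$ & $3$\\
 & $4$ & $(2)$ & $6$ & $2q$ & $4q-10$ & $4$\\
\hline
$(3,1)$ & $8$ & $(2,1,1)$ & $8$ & $4q-3$ & $8q-36$ & $8$\\
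 & $10$ & $(2,2,1)$ & $10$ & $5q-4$ & $10q-55$ & $10$\\
\hline
$(3,2)$ & $6$ & $(1,1,1)$ & $6$ & $3q-3$ & $6q-21$ & none\\
 & $8$ & $(1,2,1)$ & $8$ & $4q-4$ & $8q-36$ & none\\
\hline
\end{tabular}
\medskip
\caption{The remaining cases of the row move.}
\label{table:moves}
\end{table}

When $s=0$ and $c=1$ the graph is
\begin{equation}\label{eq:flat}
G=\code{b,\dots,b}=(K_{q+1}\vee E_{m-1})\cup E_b .
\end{equation}
This is $K_{q+2}\cup E_b$ if $m=2$, and $K_{q+3}^-\cup E_b$ if $m=3$. In case (iv), with $v=a_0$ and $u=b-v\ge1$, the graph is
\[
G=\code{v,v,b,\dots,b}=F_q(u,v):=\bigl(K_2\vee(K_q\cup E_u)\bigr)\cup E_v .
\]

\section{Narrow Graphs and Persistent Exceptions}\label{sec:narrow}

\begin{lem}\label{lem:narrow}
If $s=0$ and $q\le4$ then $G$ is standard, a persistent exception, $K_5\cup E_b$, or $K_6\cup E_b$.
\end{lem}

\begin{proof}
Suppose first that $q=2$. If $b=1$ then $G=\code{1,1,a_2}$ is standard, so let $b\ge2$. If $a_2>b$, lower $a_0$ and $a_1$ by two and raise $a_2$ by one. This preserves $k_3$, loses fewer than $2^{b+1}$ independent sets and gains at least $2^{b+1}$, so it is a move. Hence $c=1$. For $q\in\{3,4\}$ we have $c=1$ by Lemma~\ref{lem:row}. So we may assume that $G$ is given by \eqref{eq:flat}.

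If $m=2$ then $G$ is $K_4\cup E_{n-4}$, $K_5\cup E_b$ or $K_6\cup E_b$. If $m\ge3$ we can raise $a_q$ by two, which costs $2q$ triangles and gains $3\cdot2^b$ independent sets. This can be completed to a move in two cases.
\begin{itemize}
\item If $q=2$ and $b\ge4$, lower $a_0$ and $a_1$ by four. This recovers $4$ triangles and loses fewer than $2\cdot2^b$ independent sets.
\item If $q\in\{3,4\}$ and $b\ge2$, lower $a_0,\dots,a_{q-1}$ by two. This recovers $q(q-1)\ge2q$ triangles and loses $\frac34q\cdot2^b\le3\cdot2^b$ independent sets.
\end{itemize}
What remains is $(q,b)\in\{(2,2),(2,3),(3,1),(4,1)\}$, giving the other four persistent exceptions.
\end{proof}

\section{Extensions and Transient Exceptions}\label{sec:ext}

Say that a graph $Y'$ \emph{beats} a graph $Y$ of the same order if $k_3(Y')\ge k_3(Y)$ and $i(Y')>i(Y)$. A graph that is beaten is never a maximizer.

\begin{lem}\label{lem:transient}
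Suppose that $G$ is one of
\begin{gather*}
K_r\cup E_b\quad(r\in\{5,6,7,8,9,10,13,15\}),\\
K_r^-\cup E_b\quad(r\in\{11,13\}),\qquad F_q(u,v)\quad(q\in\{6,8\}),
\end{gather*}
where $b,u\ge1$ and $v\ge0$. Then $G$ appears in Table~\ref{table:exceptions}.
\end{lem}

\begin{proof}
If $Y'$ beats $Y$ then $Y'\cup E_1$ beats $Y\cup E_1$, because an isolated vertex doubles $i$. Similarly, if $K_2\vee X'$ beats $K_2\vee X$ then $K_2\vee(X'\cup E_1)$ beats $K_2\vee(X\cup E_1)$. Here the new vertex adds one triangle and replaces $i$ by $2i-2$.

Each graph in Table~\ref{table:beaten} is beaten by the lex graph in its row, whose counts come from \eqref{eq:count}. All these lex graphs have the form $K_2\vee X'$. The two observations therefore exclude any graph obtained from one in the table by adding isolated vertices, and also every $F_q(u,v)$ with $u\ge2$.

The graphs that remain are $K_5\cup E_b$ with $b\le4$, $K_6\cup E_b$ with $b\le3$, $K_7\cup E_b$ with $b\le2$, the other $K_r\cup E_b$ and $K_r^-\cup E_b$ with $b=1$, and $F_q(1,0)=K_{q+3}-K_{1,q}$. Of these, $K_5\cup E_1$ and $K_6\cup E_1$ are persistent exceptions. The other sixteen are the transient exceptions.
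\end{proof}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|l|l||c|c|}
\hline
$n$ & graph & $(k_3,i)$ & $(q,d)$ & $(k_3,i)$\\
\hline
$10$ & $K_5\cup E_5$ & $(10,192)$ & $(2,6)$ & $(10,194)$\\
$10$ & $K_6\cup E_4$ & $(20,112)$ & $(2,0)$ & $(22,131)$\\
$10$ & $K_7\cup E_3$ & $(35,64)$ & $(3,0)$ & $(40,68)$\\
$10$ & $K_8\cup E_2$,\ $F_6(1,1)$,\ $F_6(2,0)$ & $(56,36),\ (57,32),\ (58,30)$ & $(4,0)$ & $(60,37)$\\
$11$ & $K_9\cup E_2$ & $(84,40)$ & $(5,2)$ & $(85,41)$\\
$12$ & $K_{10}\cup E_2$,\ $F_8(1,1)$,\ $F_8(2,0)$ & $(120,44),\ (121,40),\ (122,38)$ & $(6,3)$ & $(122,46)$\\
$13$ & $K_{11}^-\cup E_2$ & $(156,52)$ & $(6,0)$ & $(161,71)$\\
$15$ & $K_{13}\cup E_2$,\ $K_{13}^-\cup E_2$ & $(286,56),\ (275,60)$ & $(8,0)$ & $(300,73)$\\
$17$ & $K_{15}\cup E_2$ & $(455,64)$ & $(10,0)$ & $(495,75)$\\
\hline
\end{tabular}
\medskip
\caption{The graphs on the left are beaten by the lex graph $\code{0,\dots,0,d}$ on the right, in which $d$ has index $q$.}
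\label{table:beaten}
\end{table}

\section{Proof of Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=0$ the edgeless graph $\cL(n,0)$ is the maximizer. For $t\ge1$, take $G$ as in Section~\ref{sec:moves}; it exists by Lemma~\ref{lem:shift}. Suppose that $G$ is neither standard nor a persistent exception. Then $p\ge2$ by Lemma~\ref{lem:one}. By Lemmas~\ref{lem:row} and~\ref{lem:narrow}, $G$ is one of the graphs in Lemma~\ref{lem:transient}, so it is a transient exception.

If $G$ is standard, we must check that the lex or lexish graph can be taken to have the fewest edges. For lex graphs this holds because they are nested. Suppose that $G$ is the trimmed lexish graph coming from $\cL(n,e)=\code{0,\dots,0,d}$, where $d\ge1$. By Lemma~\ref{lem:count},
\[
i(G)\le i(\cL(n,e))+2\le i(\cL(n,e))+2^d=i(\cL(n,e-1)).
\]
Every lexish graph with fewer edges is a subgraph of $\cL(n,e-1)$. If it has at least $t$ triangles, it is therefore a maximizer as well once trimmed.

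For the statement about $3$-graphs, take the first $t$ triangles of the maximizer in $(2,3,1)$-lex order and apply Lemma~\ref{lem:equiv}.
\end{proof}

\begin{rmk}
No exception can be dropped. Given an exception $G$, put $t=k_3(G)$ and evaluate the other candidates in Theorem~\ref{thm:main} by \eqref{eq:count}. This gives the last column of Table~\ref{table:exceptions}, which is always smaller than $i(G)$. For example, when $n=16$ and $t=455$, the graphs in (a) and (b) have $q=11$ and $(k_3,i)=(462,31)$ and $(463,30)$, whereas $i(K_{15}\cup E_1)=32$.
\end{rmk}

\section{Conclusion}

The proof explains why the exceptions are so few. Filling a row loses a number of units that is linear in its length, while the edges it allows us to delete gain units in geometric progressions. The move can therefore fail only for short rows. Two ingredients are special to this problem: the shadow is a graph, and all its independent sets are counted together. The argument as it stands does not address the questions in \cite{KR} about higher uniformity or about independent sets of a fixed size.

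\end{document}
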